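\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title[Smoothness of filtering kernels]{A short proof of the smoothness of filtering kernels under a local H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem that, under a local H\"ormander condition and with coefficients merely measurable in time, the filtering density of a partially observable diffusion is the integral of a smooth kernel against the prior. The theorem is obtained for general linear SPDEs. The proof consists of one localized energy inequality, Kohn's bracket estimate, and an expansion in Hermite functions. It uses neither stochastic flows nor any hypoellipticity theorem. It also gives joint continuity of all derivatives of the kernel and removes a compact support assumption.
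\end{abstract}

\maketitle

\section{Introduction}

Fix $T\in(0,\infty)$ and a complete probability space $(\Omega,\cF,P)$ carrying a filtration $\{\cF_t\}$, with $\cF_0$ containing the null sets, and a Wiener process $w_t=(w^1_t,\dots,w^{d_1}_t)$ relative to it. A partially observable diffusion is a process $z_t=(x_t,y_t)$ in $\bR^d\times\bR^{d'}$ which solves
\begin{equation}\label{system}
\begin{split}
dx_t&=b(t,z_t)\,dt+\theta(t,z_t)\,dw_t,\\
dy_t&=h(t,z_t)\,dt+\Theta(t,y_t)\,dw_t,
\end{split}
\end{equation}
and of which only $y_t$ is seen. Write $\cF^y_t$ for the completed $\sigma$-field generated by $y_s$, $s\le t$, and $P_0$ for the conditional law of $x_0$ given $y_0$.

Suppose that the vector fields multiplying the unobserved part of the noise, together with their brackets, span $\bR^d$ in a ball, uniformly in time. Krylov \cite{Kr15} proved that the conditional law of $x_t$ given $\cF^y_t$ then has a smooth density in that ball. He also represented the density as
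$$
\pi_t(x)=\int p_t(\xi,x)\,P_0(d\xi)
$$
with an infinitely differentiable random kernel $p\ge0$. The representation holds for all $x$ if the prior is concentrated inside the ball. Under an additional assumption it holds for every prior if $x$ is in the ball. No regularity of the coefficients in $t$ is required. Our aim is to prove these results by a short direct argument.

Smoothness of $\pi_t$ for degenerate processes had been studied earlier through the filtering equation by Wentzell \cite{We}, Kunita \cite{Ku}, and Chaleyat-Maurel and Michel \cite{CM}, and through Malliavin calculus by Bismut and Michel \cite{BM} and Kusuoka and Stroock \cite{KS}. These works are compared in \cite{Kr15}. For measurable coefficients the only proof of the kernel theorem known to us is Krylov's, and it runs through three papers. A deterministic hypoellipticity theorem is proved in \cite{Kr14}. It is carried over to SPDEs in \cite{Kr16} by a stochastic flow and an It\^o--Wentzell formula for generalized functions. In \cite{Kr15} it is combined with a barrier and a comparison principle to bound the solution operator for each $\omega$, and the kernel is then found by the Hahn--Banach theorem.

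Closest to our method is the work of Qiu \cite{Q18,Q20}. He proved smoothness of solutions by alternating an energy estimate with a bracket estimate, assuming H\"ormander's condition in the whole space and uniformly in $\omega$. He remarked that the method should also give local results, but did not pursue this, and he did not consider kernels. We follow the same alternation. The bracket estimate itself is due to Kohn \cite{Ko}, and the cancellation behind the energy estimate is present, without cutoffs, in \cite{KR82,Kr15,Q20}.

Like Krylov, we work with a general SPDE. Let $D_i=\partial/\partial x^i$ and sum over repeated indices. Given an integer $d_2\ge1$ and real random coefficients $\sigma^k_t=(\sigma^{ik}_t(x))$ and $\nu^k_t(x)$, $k=0,\dots,d_1+d_2$, set
$$
M^k_t=\sigma^{ik}_tD_i+\nu^k_t,\qquad
L_t=\frac12\sum_{k=1}^{d_1+d_2}(M^k_t)^2+M^0_t,
$$
and consider
\begin{equation}\label{spde}
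du_t=(L_tu_t+f_t)\,dt+\sum_{k=1}^{d_1}(M^k_tu_t+g^k_t)\,dw^k_t .
\end{equation}
Since $M^0_t$ is an arbitrary first-order operator, this is the class of equations treated in \cite{Kr15}.

Two observations make the proof short. The first is that the stochastic terms need not be removed. In It\^o's formula for a quadratic form $(Au_t,u_t)$ they enter only through the operation $A\mapsto AM+M^*A$, which increases neither the order nor the support of $A$. Cutoffs can therefore be put into $A$ at no cost. One inequality then gives solvability, smoothing in the ball, and smoothness outside it.

The second is that mean square estimates suffice to construct the kernel. In essence
$$
p_t(\xi,x)=\sum_je_j(\xi)\,u_t[e_j](x),
$$
where the $e_j$ are the Hermite functions and $u[e_j]$ is the solution starting from $e_j$. Almost sure convergence follows by summing expectations, so no pathwise bound for the solution operator is needed. Series of this kind are familiar from the Schwartz kernel theorem \cite{RS} and from the regularization of random linear functionals \cite{It}.

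Besides standard stochastic calculus and Sobolev embedding, we quote four results, each stated where it is used: the basic calculus of pseudo-differential operators, solvability of \eqref{spde} for smooth data, elementary properties of Hermite functions, and the filtering equation. None of them involves a bracket condition.

Section \ref{sec:energy} contains the energy inequality and Section \ref{sec:hypo} the smoothing estimate. The filtering theorem is stated in Section \ref{sec:filter} and reduced there to the theorem on fundamental solutions, which is proved independently in Section \ref{sec:kernel}. Statement numbers from \cite{Kr15} refer to its arXiv version of September 2013.

\section{An energy inequality and solvability of SPDEs}\label{sec:energy}

Let $\Lambda=(1-\Delta)^{1/2}$, and let $H^n=\Lambda^{-n}L_2(\bR^d)$, $n\in\bR$, with scalar product $(\cdot,\cdot)_n$ and norm $\|\cdot\|_n$. The pairing which extends the scalar product of $L_2$ is $(\cdot,\cdot)$. The letter $N$ stands for nonrandom constants independent of $t$ and of the data $u_0,f,g$. We often omit $t$. Stopping times are taken relative to $\{\cF_{t+}\}$, which affects neither the solutions nor the stochastic integrals.

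\begin{assumption}\label{as:coef}
The coefficients $\sigma^k,\nu^k$ are predictable and smooth in $x$. They and each of their $x$-derivatives are bounded on $\Omega\times[0,T]\times\bR^d$. The free terms $f,g^k$ are predictable, and for some $n$ the function
$$
J_n(t)=\|f_t\|_n^2+\sum_{k\le d_1}\|g^k_t\|^2_{n+1}
$$
is integrable over $[0,T]$ (a.s.).
\end{assumption}

\begin{definition}
A \emph{solution} of \eqref{spde} is an adapted process on $[0,T]$ which is continuous in $H^n$ for some $n$ and satisfies the equation in integral form.
\end{definition}

Let $\cO^m$ be the class of families of real pseudo-differential operators, indexed by $(\omega,t)$, whose symbols form a bounded subset of $S^m_{1,0}$. It contains $\Lambda^m$ and the differential operators of order $m$ with coefficients bounded as in Assumption \ref{as:coef}. We need the following facts \cite[\S18.1]{Ho}: if $A\in\cO^m$ and $A'\in\cO^{m'}$, then $AA'\in\cO^{m+m'}$, $[A,A']\in\cO^{m+m'-1}$, and $\|Av\|_n\le N\|v\|_{n+m}$ for every $n$.

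Let $M=X+\nu$, $X=\sigma^iD_i$, be such a differential operator of first order. Its formal adjoint is $M^*=-M+\mu$, where $\mu=2\nu-D_i\sigma^i$. Hence
\begin{equation}\label{order}
\delta_MA:=AM+M^*A=[A,M]+\mu A\in\cO^m\quad\text{for }A\in\cO^m .
\end{equation}
For smooth functions $\phi,\phi'$ we have $\phi'M=M\phi'-(X\phi')$ and $M^*\phi=\phi M^*-(X\phi)$, so that
\begin{equation}\label{leibniz}
\delta_M(\phi A\phi')=\phi(\delta_MA)\phi'-(X\phi)A\phi'-\phi A(X\phi').
\end{equation}

For a stopping time $\tau\le T$ put
$$
\cE_n(v,\tau)=E\sup_{t\le\tau}\|v_t\|_n^2+E\int_0^\tau\sum_{k>d_1}\|M^k_tv_t\|_n^2\,dt .
$$

\begin{lemma}\label{lem:energy}
Let $\zeta,\eta\in C^\infty_b([0,T]\times\bR^d)$ be nonrandom, with $\eta=1$ wherever $(\partial_t\zeta,D\zeta)\ne0$. If $u$ is a solution which is continuous in $H^{n+2}$, then
\begin{equation}\label{energy}
\cE_n(\zeta u,\tau)\le NE\|\zeta_0u_0\|_n^2+NE\int_0^\tau\big(\|\eta_tu_t\|_n^2+J_n(t)\big)\,dt,
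\end{equation}
where $N$ is independent of $\tau$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Put $A=\zeta\Lambda^{2n}\zeta$ and $Y=\|\zeta u\|_n^2=(Au,u)$. Write $\delta_k=\delta_{M^k}$ and $X^k=\sigma^{ik}D_i$. Since $A$ is symmetric and $\delta_M^2A=AM^2+2M^*AM+(M^*)^2A$, for each $k$
$$
2(Au,M^ku)=((\delta_kA)u,u),
$$
$$
(Au,(M^k)^2u)+\|\zeta M^ku\|_n^2=\tfrac12((\delta_k^2A)u,u).
$$
It\^o's formula in $H^n$ therefore gives
\begin{equation}\label{ito}
dY+\sum_{k>d_1}\|\zeta M^ku\|_n^2\,dt=\big[(A'u,u)+Q\big]\,dt+dm,
\end{equation}
where
\begin{align*}
A'&=\partial_tA+\delta_0A+\frac12\sum_{k\ge1}\delta_k^2A,\\
Q&=2(\zeta u,\zeta f)_n+\sum_{k\le d_1}\big[2(\zeta M^ku,\zeta g^k)_n+\|\zeta g^k\|_n^2\big],\\
dm&=\sum_{k\le d_1}\big[((\delta_kA)u,u)+2(\zeta u,\zeta g^k)_n\big]\,dw^k .
\end{align*}

By \eqref{order} and \eqref{leibniz}, $A'$ is a finite sum of operators $\phi\tilde A\phi'$ in which $\tilde A\in\cO^{2n}$ and each of $\phi,\phi'$ is one of the functions
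$$
\zeta,\qquad\partial_t\zeta,\qquad X^k\zeta,\qquad(X^k)^2\zeta .
$$
All but the first are unchanged when multiplied by $\eta$. The operator $\delta_kA$ has the same form, and each of its terms retains a factor $\zeta$. With $U=\|\zeta u\|_n+\|\eta u\|_n$ it follows that
$$
|(A'u,u)|\le NU^2,\qquad|((\delta_kA)u,u)|\le NY^{1/2}U .
$$
Moreover, $\zeta M^ku=M^k(\zeta u)-(X^k\zeta)\eta u$. Thus $\|\zeta M^ku\|_{n-1}\le NU$, whence $|Q|\le N(U^2+J_n)$, and also $\|M^k(\zeta u)\|_n^2\le2\|\zeta M^ku\|_n^2+NU^2$. Setting $F=\|\eta u\|_n^2+J_n$, we obtain from \eqref{ito}
$$
dY+\frac12\sum_{k>d_1}\|M^k(\zeta u)\|_n^2\,dt\le N(Y+F)\,dt+dm,
$$
$$
d\langle m\rangle\le NY(Y+F)\,dt .
$$

Let $T_i=\tau\wedge\inf\{t:Y_t\ge i\}$. By the inequalities of Davis and Young, for any $\kappa>0$
$$
E\sup_{s\le t\wedge T_i}|m_s|\le\kappa E\sup_{s\le t\wedge T_i}Y_s+N\kappa^{-1}E\int_0^{t\wedge T_i}(Y+F)\,ds<\infty .
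$$
Take $\kappa$ small and apply Gronwall's lemma to $t\mapsto\cE_n(\zeta u,t\wedge T_i)$. This gives \eqref{energy} with $T_i$ in place of $\tau$, and it remains to let $i\to\infty$.
\end{proof}

We use the classical existence theorem for smooth data (\cite{KR82}; \cite[Theorem 2.1]{GGK} with $p=2$). It says that if, for \emph{every} $n$, $u_0$ is an $\cF_0$-measurable element of $H^n$ and $J_n$ is integrable (a.s.), then \eqref{spde} has a solution which is continuous in every $H^n$.

\begin{theorem}\label{thm:exist}
Let $n\in\bR$, let $u_0$ be an $\cF_0$-measurable element of $H^n$, and let $J_n$ be integrable (a.s.). Then \eqref{spde} has exactly one solution starting from $u_0$. It is continuous in $H^n$, and
\begin{equation}\label{basic}
E\sup_{t\le T}\|u_t\|_n^2\le NE\|u_0\|_n^2+NE\int_0^TJ_n(t)\,dt .
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:energy} with $\zeta=1$ and $\eta=0$. Used with a sufficiently negative index, it gives uniqueness. If the right-hand side of \eqref{basic} is finite, mollify the data in $x$. By the lemma, the corresponding smooth solutions satisfy \eqref{basic} and form a Cauchy sequence in $L_2(\Omega;C([0,T];H^n))$. Their limit is the required solution.

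In general, replace $u_0$ by $u_0I_{\|u_0\|_n\le i}$, and set $f,g$ equal to zero after the time $T_i$ at which $\int_0^tJ_n\,ds$ reaches $i$. By the lemma, the solutions with indices $i$ and higher agree up to $T_i\wedge T$ on $\{\|u_0\|_n\le i\}$. Hence they define a solution on $[0,T]$.
\end{proof}

From now on $f=g^k=0$, and $u[v]$ denotes the solution with $u_0=v$. By uniqueness, $u[v]$ is linear in $v$, even with $\cF_0$-measurable scalar coefficients.

\begin{remark}\label{rem:weight}
Let $\varrho(x)=(1+|x|^2)^{-1}$ and let $l\ge1$ be an integer. Then $\varrho^lM^k\varrho^{-l}=M^k-l\varrho^{-1}\sigma^{ik}D_i\varrho$, and the added zero-order coefficient is bounded with all its derivatives. So $\varrho^lu[v]$ solves an equation of the form \eqref{spde} with the same $\sigma^k$. In particular,
\begin{equation}\label{weighted}
E\sup_{t\le T}\|\varrho^lu_t[v]\|_n^2\le NE\|\varrho^lv\|_n^2 .
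\end{equation}
\end{remark}

The following maximum principle is well known. We include its short proof.

\begin{lemma}\label{lem:positive}
If $0\le v\in C_0^\infty(\bR^d)$, then $u_t[v]\ge0$ for all $t$ (a.s.).
\end{lemma}

\begin{proof}
Let $u=u[v]$, $F(a)=(a^-)^3$, and $\tilde M^k=\sigma^{ik}D_i+3\nu^k$. Since $aF'=3F$ and $aF''=2F'$, for each $k$
$$
F'(u)M^ku=\tilde M^kF(u),
$$
$$
F'(u)(M^k)^2u+F''(u)(M^ku)^2=(\tilde M^k)^2F(u).
$$
Apply It\^o's formula in $H^m$, $m>d/2$, to $\Phi_t=\int F(u_t)\,dx$. As $F''\ge0$, its drift is at most
$$
\int\Big[\frac12\sum_{k\ge1}(\tilde M^k)^2+\tilde M^0\Big]F(u_t)\,dx\le N\Phi_t,
$$
by integration by parts. Thus $e^{-Nt}\Phi_t$ is a nonnegative continuous local supermartingale starting from zero, and so it vanishes.
\end{proof}

\section{Hypoellipticity}\label{sec:hypo}

Fix $S\in[0,T)$ and $R_0>0$, and write $B_R=\{|x|<R\}$. Let $\bL_0$ consist of the vector fields $\sigma^k$, $k>d_1$. Let $\bL_{q+1}$ consist of $\bL_q$ and the Lie brackets $[\sigma^k,V]$ with $k>d_1$ and $V\in\bL_q$. Define the matrix
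$$
G^q_t(x)=\Big(\sum_{V\in\bL_q}V^i_t(x)V^j_t(x)\Big)_{i,j=1}^d .
$$

\begin{assumption}\label{as:H}
For each $\omega$ and each $R<R_0$ there is an integer $q\ge1$ such that $G^q\ge q^{-1}I$ on $[S,T]\times B_R$.
\end{assumption}

Note that $q$ may depend on $\omega$. Assumption 3.2 of \cite{Kr15} implies ours. Indeed, it makes each coordinate vector a linear combination, on $[S,T]\times B_R$, of the elements of some $\bL_q$ with coefficients that are bounded for each $\omega$.

Here is Kohn's estimate \cite{Ko} (compare \cite{Kr14,Q18,Q20}). It is applied at a fixed $(\omega,t)$, which is why the dependence on time plays no role.

\begin{lemma}\label{lem:kohn}
Let $\chi\in C_0^\infty(\bR^d)$, $q\ge1$, and $n\in\bR$. At every $(\omega,t)$ for which $G^q_t\ge q^{-1}I$ on $\supp\chi$, we have
$$
\|\chi v\|_{n+2^{-q}}\le N[v]_n,\qquad[v]_n:=\|v\|_n+\sum_{k>d_1}\|M^k_tv\|_n,
$$
for all $v\in\bigcap_mH^m$, with $N$ independent of $\omega$, $t$, and $v$.
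\end{lemma}

\begin{proof}
Write $\partial_V=V^iD_i$. We show by induction on $j$ that
\begin{equation}\label{bracket}
\|\partial_Vv\|_{n-1+2^{-j}}\le N[v]_n,\qquad V\in\bL_j .
\end{equation}
This is clear for $j=0$. Suppose it holds for $j$ and put $\kappa=2^{-j}$. Take $X=\partial_{\sigma^k}$ with $k>d_1$, $Y=\partial_V$ with $V\in\bL_j$, and $Z=[X,Y]$. With $A=\Lambda^{2n-2+\kappa}Z\in\cO^{2n-1+\kappa}$,
\begin{align*}
\|Zv\|^2_{n-1+\kappa/2}&=(Zv,Av)=(Yv,X^*Av)-(Xv,Y^*Av)\\
&\le\|Yv\|_{n-1+\kappa}\|X^*Av\|_{1-n-\kappa}+\|Xv\|_n\|Y^*Av\|_{-n}.
\end{align*}
Since $X^*A=\delta_XA-AX$ and $Y^*A=\delta_YA-AY$, \eqref{order} gives
\begin{align*}
\|X^*Av\|_{1-n-\kappa}&\le N(\|v\|_n+\|Xv\|_n),\\
\|Y^*Av\|_{-n}&\le N(\|v\|_{n-1+\kappa}+\|Yv\|_{n-1+\kappa}).
\end{align*}
So all four factors are at most $N[v]_n$, and \eqref{bracket} holds for $j+1$.

Now observe that
$$
\chi D_i=\sum_{V\in\bL_q}\chi\,\big((G^q)^{-1}V\big)^i\,\partial_V ,
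$$
and that these coefficients and their derivatives have nonrandom bounds. By \eqref{bracket}, $\chi v$ and all $D_i(\chi v)$ have norm at most $N[v]_n$ in $H^{n-1+2^{-q}}$. This is the assertion.
\end{proof}

Fix $r\in(0,R_0)$. We treat two cases at once. In each, $K$ will contain the support of the initial condition, and smoothness will be proved on $\Gamma=\bigcup_{t_0\in(S,T]}\Gamma_{t_0}$.
\begin{itemize}
\item[(a)] $K=\bR^d$ and $\Gamma_{t_0}=[t_0,T]\times B_r$.
\item[(b)] $S=0$, $K=\bar B_r$, and $\Gamma_{t_0}=([t_0,T]\times\bR^d)\cup([0,T]\times B_{R_0}^c)$.
\end{itemize}

Choose $R\in(r,R_0)$ and $\chi\in C_0^\infty(B_{R_0})$ equal to $1$ on $B_R$. We define a function $\psi$ and a class $\cZ$ of smooth functions on $[0,T]\times\bR^d$. In case (a), $\psi\equiv1$ and $\cZ$ consists of the functions with compact support in $(S,T]\times B_R$. In case (b), $0\le\psi\in C_0^\infty(B_R)$ equals $1$ near $\bar B_r$, and $\cZ$ consists of the functions $\zeta$ which vanish near $\{0\}\times\supp\psi$ and for which $1-\zeta$ has compact support in $[0,T]\times B_R$. In both cases:
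\begin{itemize}
\item[(Z1)] if $\zeta\in\cZ$, then $\zeta_0\psi=0$, $\zeta_t=0$ for $t<S$, and $(\partial_t\zeta,D\zeta)=0$ for $|x|\ge R$;
\item[(Z2)] for each $\zeta\in\cZ$ there is $\zeta'\in\cZ$ equal to $1$ on $\supp\zeta$;
\item[(Z3)] for each $t_0\in(S,T]$ there is $\zeta\in\cZ$ equal to $1$ near $\Gamma_{t_0}$.
\end{itemize}

Let $\alpha^q_t$ be the indicator of the event that $G^q_t\ge q^{-1}I$ fails somewhere on $\supp\chi$. It is predictable because $G^q$ is continuous in $x$. Define the stopping times
$$
\tau_q=T\wedge\inf\Big\{t\ge S:\int_S^t\alpha^q_s\,ds>0\Big\}.
$$
Lemma \ref{lem:kohn} applies at almost every $t\in[S,\tau_q]$. By Assumption \ref{as:H}, for each $\omega$ we have $\tau_q=T$ for some $q$.

\begin{theorem}\label{thm:smooth}
Let $\zeta\in\cZ$ and let $q,m,l\ge1$ be integers. There is a constant $N$ such that for all Schwartz functions $\phi$
\begin{equation}\label{smoothing}
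E\sup_{t\le\tau_q}\|\zeta_tu_t[\psi\phi]\|_m^2\le N\|\varrho^l\phi\|_{-2l}^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $u=u[\psi\phi]$, $\tau=\tau_q$, and $\varepsilon=2^{-q}$. We claim that for $n=-2l+j\varepsilon$, $j=0,1,\dots$, and every $\zeta\in\cZ$,
\begin{equation}\label{claim}
\cE_n(\zeta u,\tau)\le N\|u_0\|^2_{-2l}.
\end{equation}
For $j=0$ this follows from \eqref{energy} with $\eta=1$ and \eqref{basic}. Given $\zeta\in\cZ$, take $\zeta'$ from (Z2). By (Z1), we have $\zeta_0u_0=0$, the function $\eta=\chi\zeta'$ is admissible in Lemma \ref{lem:energy}, and $\eta_t=0$ for $t<S$. Lemmas \ref{lem:energy} and \ref{lem:kohn} give
$$
\cE_{n+\varepsilon}(\zeta u,\tau)\le NE\int_S^\tau\|\chi\zeta'u\|^2_{n+\varepsilon}\,dt\le N\cE_n(\zeta'u,\tau).
$$
So \eqref{claim} follows by induction.

In case (b), \eqref{claim} implies \eqref{smoothing} because $\psi\varrho^{-l}\in C_0^\infty$, so that $\|\psi\phi\|_{-2l}\le N\|\varrho^l\phi\|_{-2l}$. In case (a), apply \eqref{claim} to $\varrho^lu$, as Remark \ref{rem:weight} allows, and note that $\zeta u=(\chi\varrho^{-l})\,\zeta\varrho^lu$ with $\chi\varrho^{-l}\in C_0^\infty$.
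\end{proof}

\section{Applications to filtering problems}\label{sec:filter}

We return to \eqref{system}, under the hypotheses of \cite{Kr15}.

\begin{assumption}\label{as:filter}
The functions $b,\theta,h,\Theta$ are Borel, bounded, and Lipschitz in $z$ uniformly in $t$. They are smooth in $x$, and each $x$-derivative is bounded. The matrix $\Theta\Theta^*$ is uniformly positive definite, and $z_0$ is independent of $w$.
\end{assumption}

Write $b_t(x)=b(t,x,y_t)$, and define $\theta_t(x)$, $h_t(x)$, and $\Theta_t$ in the same way. Put
$$
\Psi_t=(\Theta_t\Theta_t^*)^{-1/2},\qquad\Pi_t=I-\Theta_t^*\Psi_t^2\Theta_t,
$$
$$
a_t=\tfrac12\theta_t\theta_t^*,\qquad\gamma_t=\theta_t\Theta_t^*\Psi_t,\qquad\beta_t=\Psi_th_t .
$$
The matrix $\Pi_t$ is the orthogonal projection onto the kernel of $\Theta_t$, that is, onto the unobserved directions of the noise.

\begin{assumption}\label{as:filterH}
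Assumption \ref{as:H} holds when $\bL_0$ is the set of columns of $\theta_t(x)\Pi_t$.
\end{assumption}

\begin{definition}
In either of the cases (a), (b), a \emph{smooth kernel} is an adapted random function $p_t(\xi,x)\ge0$ of $(t,x)\in\Gamma$ and $\xi\in\bR^d$ with the following properties for every $\omega$. It is infinitely differentiable in $(\xi,x)$. For each $t_0\in(S,T]$, each of its derivatives in $(\xi,x)$, multiplied by any power of $1+|\xi|$, is bounded and continuous on $\{(t,x)\in\Gamma_{t_0},\ \xi\in\bR^d\}$.
\end{definition}

When a generalized function is said to equal a smooth one on $\Gamma$, we mean that for each $t$ they agree in the interior of $\{x:(t,x)\in\Gamma\}$.

\begin{theorem}\label{thm:filter}
Let Assumptions \ref{as:filter} and \ref{as:filterH} hold.

{\rm(i)} There is an $\cF^y_t$-adapted process $\pi_t$, continuous in $H^n$ for every $n<-d/2$, such that $(\pi_t,\phi)=E\{\phi(x_t)\mid\cF^y_t\}$ (a.s.) for each $t\in[0,T]$ and $\phi\in C_0^\infty(\bR^d)$.

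{\rm(ii)} For each $r\in(0,R_0)$, in each of the cases {\rm(a)} and {\rm(b)}, there is an $\cF^y_t$-adapted smooth kernel $p$ such that, almost surely on the event $\{P_0(K)=1\}$,
$$
\pi_t(x)=\int p_t(\xi,x)\,P_0(d\xi)\quad\text{for all }(t,x)\in\Gamma .
$$

{\rm(iii)} Almost surely $\pi_t(x)$ is infinitely differentiable in $x$ on $(S,T]\times B_{R_0}$, with derivatives continuous in $(t,x)$. If $S=0$ and $\supp P_0\subset B_{R_0}$, the same is true on $([t_0,T]\times\bR^d)\cup([0,T]\times B^c_{R_0})$ for each $t_0>0$, and the derivatives are bounded there.
\end{theorem}

This contains Theorems 4.2, 4.5, and 4.6 of \cite{Kr15}. The last of these is case (a) under the additional assumptions that $S>0$ and that, for large $|x|$, $\theta$ vanishes and $h$ does not depend on $x$.

\begin{proof}
Let $n<-d/2$. The map $x\mapsto\delta_x$ is bounded and continuous into $H^n$. Let $\bar\pi_t$ and $\bar\beta_t$ be bounded $\cF^y_t$-predictable versions of $E\{\delta_{x_t}\mid\cF^y_t\}\in H^n$ and $E\{\beta_t(x_t)\mid\cF^y_t\}$. Set
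$$
L_tv=D_iD_j(a^{ij}_tv)-D_i(b^i_tv),
$$
$$
M^k_tv=-D_i(\gamma^{ik}_tv)+(\beta^k_t-\bar\beta^k_t)v,\qquad k=1,\dots,d',
$$
and $\tilde w_t=\int_0^t\Psi_s\,dy_s$. The process $\tilde w$ and $y_0$ together generate $\{\cF^y_t\}$, because $y$ solves the Lipschitz equation $dy_t=(\Theta\Theta^*)^{1/2}(t,y_t)\,d\tilde w_t$. The Fujisaki--Kallianpur--Kunita theorem (\cite{FKK}; for diffusions see \cite{KR78} and \cite[Chapter 6]{Ro}) states that $\hat w_t=\tilde w_t-\int_0^t\bar\beta_s\,ds$ is a Wiener process relative to $\{\cF^y_t\}$, and that for each $t$ and $\phi\in C_0^\infty(\bR^d)$ (a.s.)
$$
(\bar\pi_t,\phi)=(P_0,\phi)+\int_0^t(\bar\pi_s,L_s^*\phi)\,ds+\int_0^t(\bar\pi_s,M^{k*}_s\phi)\,d\hat w^k_s .
$$
Therefore
$$
\pi_t:=P_0+\int_0^tL_s\bar\pi_s\,ds+\int_0^tM^k_s\bar\pi_s\,d\hat w^k_s
$$
is a modification of $\bar\pi$ which is continuous in $H^{n-2}$, and
\begin{equation}\label{kushner}
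d\pi_t=L_t\pi_t\,dt+M^k_t\pi_t\,d\hat w^k_t,\qquad\pi_0=P_0 .
\end{equation}

Put $M^{d'+k}=(\theta\Pi)^{ik}D_i$ for $k=1,\dots,d_1$. Since
$$
2a=\gamma\gamma^*+(\theta\Pi)(\theta\Pi)^*,
$$
the operator $M^0:=L-\frac12\sum_{k\ge1}(M^k)^2$ has order one. So \eqref{kushner} is an equation of the form \eqref{spde} relative to $\{\cF^y_t\}$, with $d',d_1$ in the roles of $d_1,d_2$, and it satisfies Assumptions \ref{as:coef} and \ref{as:H}.

Assertion (i) now follows from Theorem \ref{thm:exist}. Assertion (ii) is Theorem \ref{thm:kernel} below, applied to $v=P_0I_{P_0(K)=1}$. To get (iii), differentiate under the integral sign in (ii) and let $r\uparrow R_0$ along a sequence.
\end{proof}

\begin{remark}
Here, as in \cite{Kr15}, the kernel depends on the prior through $\bar\beta$. Some dependence is unavoidable in general, since Bayes's formula is not linear in the prior, and the quantifier over $P_0$ in Theorem 4.5 of \cite{Kr15} is to be read accordingly. However, the dependence is only through a scalar factor. Let
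$$
Z_t=\exp\Big(\int_0^t\bar\beta^k_s\,d\tilde w^k_s-\frac12\int_0^t|\bar\beta_s|^2\,ds\Big).
$$
By It\^o's formula, multiplication by $Z_t$ turns any solution of the linear equation in \eqref{kushner} into a solution of the Zakai equation
$$
dv_t=L_tv_t\,dt+(M^k_t+\bar\beta^k_t)v_t\,d\tilde w^k_t,
$$
from which $\bar\beta$ has cancelled. By \eqref{series} below, $Z_tp_t$ is built from solutions of this equation whose initial values do not involve $P_0$.
\end{remark}

\section{Fundamental solutions of SPDEs}\label{sec:kernel}

We now consider the general equation \eqref{spde} with $f=g^k=0$.

\begin{theorem}\label{thm:kernel}
Let Assumptions \ref{as:coef} and \ref{as:H} hold and let $r\in(0,R_0)$. In each of the cases {\rm(a)} and {\rm(b)} there is a smooth kernel $p$ with the following property. If $n\in\bR$ and $v$ is an $\cF_0$-measurable element of $H^n$ supported in $K$, then with probability one
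\begin{equation}\label{repr}
u_t[v](x)=(v,p_t(\cdot,x))\quad\text{for all }(t,x)\in\Gamma .
\end{equation}
\end{theorem}

\begin{proof}
Let $e_1,e_2,\dots$ be the Hermite functions. They form an orthonormal basis of $L_2(\bR^d)$ and satisfy $(|x|^2-\Delta)e_j=\lambda_je_j$, where $\lambda_j\ge1$ and $\sum_j\lambda_j^{-d-1}<\infty$. Each Schwartz seminorm of $e_j$ is bounded by a constant times a fixed power of $\lambda_j$, and every tempered distribution $v$ equals $\sum_j(v,e_j)e_j$ in the sense of distributions; see \cite[Appendix to \S V.3]{RS}. Define
\begin{equation}\label{series}
p_t(\xi,x)=\sum_je_j(\xi)\,u_t[\psi e_j](x).
\end{equation}

\emph{Step 1. Convergence.} The map $\phi\mapsto(|x|^2-\Delta)^l(\varrho^l\phi)$ is a differential operator of order $2l$ with bounded coefficients. Hence
$$
|(\varrho^le_j,\phi)|=\lambda_j^{-l}\big|\big(e_j,(|x|^2-\Delta)^l(\varrho^l\phi)\big)\big|\le N\lambda_j^{-l}\|\phi\|_{2l},
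$$
that is,
\begin{equation}\label{hermite}
\|\varrho^le_j\|_{-2l}\le N\lambda_j^{-l}.
\end{equation}
Given $\zeta\in\cZ$ and positive integers $k,m,q$, Theorem \ref{thm:smooth} with $l=k+d+1$ yields
$$
E\sum_j\lambda_j^k\sup_{t\le\tau_q}\|\zeta_tu_t[\psi e_j]\|_m\le N\sum_j\lambda_j^{-d-1}<\infty .
$$
For each $\omega$ some $\tau_q$ equals $T$. So with probability one
$$
\sum_j\lambda_j^k\sup_{t\le T}\|\zeta_tu_t[\psi e_j]\|_m<\infty
$$
for all $k,m$ and for all $\zeta$ in a sequence chosen by (Z3) as $t_0\downarrow S$. By Sobolev embedding, the series \eqref{series} may then be differentiated in $(\xi,x)$ any number of times and multiplied by any power of $1+|\xi|$, and it still converges uniformly for $(t,x)\in\Gamma_{t_0}$ and $\xi\in\bR^d$. Its terms are adapted, and their derivatives are bounded and continuous. Thus $p$ has all the properties of a smooth kernel, except possibly nonnegativity, outside a null set.

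\emph{Step 2. Representation.} Let $v$ be any $\cF_0$-measurable element of $H^n$. We show that with probability one
\begin{equation}\label{repr2}
u_t[\psi v](x)=(v,p_t(\cdot,x))\quad\text{on }\Gamma .
\end{equation}
This gives \eqref{repr}, since $\psi v=v$ when $v$ is supported in $K$.

Multiplying by the indicator of $\{\|v\|_n\le i\}$, we may assume that $\|v\|_n$ is bounded. Then the coefficients $c_j=(v,e_j)$ satisfy $|c_j|\le C\lambda_j^k$ with nonrandom $C$ and $k$. Take $l\ge k+d+1$ with $-2l\le n$. By \eqref{hermite}, the series $\sum_jc_j\varrho^le_j$ converges to $\varrho^lv$ in $H^{-2l}$, uniformly in $\omega$. By \eqref{weighted} and linearity,
$$
E\sup_{t\le T}\Big\|\varrho^l\Big(u_t[\psi v]-\sum_{j\le i}c_ju_t[\psi e_j]\Big)\Big\|^2_{-2l}\to0\quad\text{as }i\to\infty .
$$
Along a subsequence the supremum tends to zero almost surely. On the other hand, by Step 1 the sums $\sum_{j\le i}c_ju_t[\psi e_j](x)$ converge to $(v,p_t(\cdot,x))$ uniformly on each $\Gamma_{t_0}$. This proves \eqref{repr2}.

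\emph{Step 3. Nonnegativity.} Let $v$ run through the countable family of nonnegative mollifiers with rational centers and radii. By \eqref{repr2} and Lemma \ref{lem:positive}, with probability one $\int v(\xi)p_t(\xi,x)\,d\xi\ge0$ on $\Gamma$ for all these $v$. Since $p$ is continuous in $\xi$, it is nonnegative. Finally, set $p=0$ on the exceptional null sets of Steps 1 and 3.
\end{proof}

\begin{remark}
Case (b) contains Theorem 5.4 of \cite{Kr15}, and adds joint smoothness in $(\xi,x)$ for all $x\in\bR^d$ and continuity of the derivatives in $t$. Case (a) contains Theorem 5.5 of \cite{Kr15}, without its assumption that $\sigma^k$ and $\nu^k$, $1\le k\le d_1$, vanish for large $|x|$. Theorem 2.4 of \cite{Kr15} is contained in Theorem \ref{thm:exist}. Theorem 3.2 of \cite{Kr15} follows from \eqref{repr} and Theorem \ref{thm:exist}, because free terms for which every $J_n$ is integrable only add to $u[v]$ a process that is continuous in every $H^n$.
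\end{remark}

\end{document}
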